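\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{Vol}}

\title{\uppercase{Compressed Polytopes and Barycentric Coordinates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Sullivant's characterization of compressed
polytopes by their facet inequalities and as sections of the unit cube.
The usual induction over faces and their lattices is replaced by the
evaluation of a single coordinate function. As a consequence of the proof,
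we also obtain his result on polytopes with a transitive symmetry group.
\end{abstract}

\section{Introduction}

A lattice polytope is said to be compressed when all the pulling
triangulations on its lattice points are unimodular. The notion goes back to
Stanley \cite{St}, whose examples include the Birkhoff polytope. Ohsugi and
Hibi \cite{OH} showed that integral sections of the unit cube are compressed.
Sullivant \cite{Su} proved that, up to isomorphism, there are no other
examples, and that they can be recognized from their facet inequalities. In
this paper, we simplify the proof of his theorem.

The substantial step is to show that the pulling triangulations of such a
polytope are unimodular. The shortest proof we know in the literature is in
the memoir of Haase, Paffenholz, Piechnik and Santos \cite[Theorem 2.3]{HPPS},
where it is credited to unpublished work of Santos; see \cite{Le} for a
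detailed account. That proof is brief, but it works face by face. One
induction shows that every face has facet width one in its own lattice. A
second shows that every face is triangulated unimodularly, using the fact that
a pyramid of lattice height one over a unimodular simplex is unimodular. The
proof in \cite{Su} likewise carries normalized volumes up through the faces.

We need no lattice or normalized volume on a face, no property inherited by
faces, and no lemma on lattice pyramids. We expand a lattice point in the
vertices of a pulling simplex and look at the first coefficient that is not an
integer. One coordinate of the cube shows that it is an integer after all.

The idea behind this step has a history. The closest work is that of Bohn,
Faenza, Fiorini, Fisikopoulos, Macchia and Pashkovich \cite[Section 2]{BFF}.
They show that the vertices of a $2$-level polytope have integer coordinates
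with respect to a \emph{simplicial core}, a notion they trace to \cite{St},
by building a unitriangular matrix of slacks and inverting it. We use the same
triangularity, but we read it off the pulling order and need only one row. The
two easier implications are shortened forms of the arguments in \cite{Su}.

The paper is organized as follows. Section 2 contains the definitions and the
complete proof. In Section 3 we note that the proof works under a weaker
hypothesis, which settles the case of symmetric polytopes with no further
work.

\section{Proof of the characterization}

In this section, $P \subset \rr^d$ is a polytope with vertices in a lattice
$\mathcal{L}$, and $V = P \cap \mathcal{L}$. We do not assume that $P$ is
full-dimensional. A \emph{simplex} is a set of $\dim P + 1$ affinely
independent points of $V$, and volumes are measured in the affine hull of $P$.
Besides linear algebra, we use only the following textbook facts
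\cite[Chapter 8]{Sch}. A face of a face is a face. If a polytope is given by
linear equations and inequalities, then each nonempty face is obtained by
turning some of the inequalities into equations. If the description is
irredundant, then each inequality that is not tight on the whole polytope
defines a facet.

\begin{definition}
Fix a linear order $<$ on $V$. For a nonempty face $G$ of $P$ with first
lattice point $v$, put $\Delta(G) = \{\{v\}\}$ if $G$ is a point, and otherwise
$$\Delta(G) = \{ \{v\} \cup \tau : \tau \in \Delta(F), \ F
\mbox{ a facet of } G, \ v \notin F \}.$$
Then $\Delta(P)$ is a \emph{pulling triangulation} of $P$, and its members are
\emph{pulling simplices}.
\end{definition}

In \cite{Su} the recursion stops once the lattice points of $G$ are affinely
independent. The result is the same, since in that case exactly one facet of
$G$ misses $v$. The recursion selects the vertices of a pulling simplex in
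increasing order, and after selecting a vertex it stays inside a face that
misses it. Thus:
\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{\emph{If $u$ is a vertex of a pulling simplex, other
than the last, then the later vertices lie in a face of $P$ that does not
contain $u$.}}
\end{equation}

\begin{definition}\label{def:comp}
A triangulation is \emph{unimodular} if each of its simplices has the least
volume among all simplices in $V$. The polytope $P$ is \emph{compressed} if
$\Delta(P)$ is unimodular for every order on $V$.
\end{definition}

Two lattice polytopes are \emph{lattice isomorphic} if some affine isomorphism
between them restricts to a bijection between their lattice points. We write
$C_n = [0,1]^n$.

\begin{theorem}[{\cite[Theorem 2.4]{Su}}]\label{thm:main}
Let $P = \{ \xx \in \rr^d : s_i(\xx) \geq 0, \ i = 1, \ldots, n \}$ be an
irredundant description, where $s_i(\xx) = a_i^T \xx - b_i$. The following are
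equivalent:
\begin{enumerate}
\item $P$ is compressed.
\item Each $s_i$ takes at most one nonzero value on $V$.
\item For some affine subspace $L \subseteq \rr^n$, the section $C_n \cap L$
is an integral polytope that is lattice isomorphic to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \implies (2)$ Let $s_i$ be positive at $p, q \in V$, so that it defines a
facet $F$ missing both points. A pulling triangulation that starts with $p$
contains a simplex with apex $p$ and base in $F$. Moving the apex to $q$
multiplies the volume by $s_i(q)/s_i(p)$. The volume was minimal, so
$s_i(q) \geq s_i(p)$. Exchanging $p$ and $q$ gives equality.

$(2) \implies (3)$ Rescale the $s_i$ so that $s = (s_1, \ldots, s_n)$ maps $V$
into $\{0,1\}^n$, and let $L = s(\rr^d)$. The affine map $s$ is injective
because $P$ contains no line. We have
$$\rr^n_{\geq 0} \cap L = s(P) = \conv \, s(V) \subseteq C_n,$$
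so $s(P) = C_n \cap L$. An integer point of $\conv \, s(V)$ is an extreme
point of $C_n$, so it belongs to $s(V)$. Hence $s$ is a lattice isomorphism.

$(3) \implies (1)$ Lattice isomorphisms preserve pulling simplices and ratios
of volumes, so we may take $P = C_n \cap L$ and $V = P \cap \{0,1\}^n$. Let
$\sigma$ be a pulling simplex, and write a point $q \in V$ in barycentric
coordinates:
$$q = \sum_{v \in \sigma} \lambda_v v, \qquad
\sum_{v \in \sigma} \lambda_v = 1.$$
We claim that every $\lambda_v$ is an integer. If not, let $u$ be the first
vertex with $\lambda_u \notin \zz$. It is not the last vertex, as the
coefficients sum to $1$. By $(*)$ the later vertices lie in a face that misses
$u$, and this face is obtained by fixing some coordinates at $0$ or $1$. So
some function $f$ of the form $x_i$ or $1 - x_i$ is $1$ at $u$ and $0$ at all
later vertices. Evaluating $f$ at $q$ gives the contradiction
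$$\lambda_u = f(q) - \sum_{v < u} \lambda_v f(v) \in \zz.$$

For any simplex $\tau$, the barycentric coordinates of its vertices with
respect to $\sigma$ therefore form a nonsingular integer matrix $M$. Thus
$\vol(\tau) = |\det M| \, \vol(\sigma) \geq \vol(\sigma)$.
\end{proof}

Unimodularity is also often taken to mean that each simplex is an affine basis
of the lattice generated by $V$, and both readings appear in \cite{Su}. The
proof covers both. Indeed, the claim in $(3) \implies (1)$ says that $\sigma$
is such a basis, the last paragraph shows that every such basis has minimal
volume, and $(1) \implies (2)$ uses only minimal volume.

\section{Compressed polytopes with symmetry}

The proof of $(1) \implies (2)$ never compares two triangulations. It uses one
unimodular pulling triangulation starting at each lattice point, and the rest
of the order is irrelevant. This gives the following statement, whose second
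part is proved by a separate argument in \cite[Corollary 2.5]{Su}.

\begin{corollary}
If every lattice point of $P$ comes first in some order whose pulling
triangulation is unimodular, then $P$ is compressed. In particular, if a group
of affine symmetries of $P$ permutes $V$ transitively, then one unimodular
pulling triangulation suffices.
\end{corollary}

\begin{proof}
As just noted, the hypothesis implies condition (2) of Theorem \ref{thm:main}.
An affine symmetry that permutes $V$ preserves volumes and carries pulling
triangulations to pulling triangulations. By transitivity, it can be chosen to
send the first point of a given order to any point of $V$.
\end{proof}

\end{document}
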